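# Tight Erdős–Pósa bounds for immersions of cliques and of planar subcubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a connected graph $H$. We ask how many edges are needed to meet all immersions of $H$ in a graph $G$ that has no $k$ edge-disjoint ones. We prove that $O(k\log k)$ edges suffice when:

- $G$ is 4-edge-connected and $H$ is a clique or, more generally, a simple graph of diameter at most two;
- $G$ is 4-edge-connected and $H$ has maximum degree at most four; or
- $G$ is arbitrary and $H$ is planar and subcubic.

The bound is optimal whenever $H$ has a cycle. In the first two cases, Kakimura and Kawarabayashi (for cliques) and Liu had shown that some function of $k$ suffices. In the third, Giannopoulou, Kwon, Raymond and Thilikos had obtained a polynomial. The proof builds on the replacement of edge protrusions by their own immersions, which Giannopoulou, Pilipczuk, Raymond, Thilikos and Wrochna used to obtain kernels and obstructions of linear size.

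## 1 Introduction

**On packing and covering minors.** Erdős and Pósa [8] proved that a graph without $k$ disjoint cycles has $O(k\log k)$ vertices meeting all its cycles, and that this order is optimal. Robertson and Seymour extended the duality to minor models of any planar graph, with a much larger bound. The order $k\log k$ was recovered by Cames van Batenburg, Huynh, Joret and Raymond [2]. For edge-disjoint packings, it is known for a few families, such as long cycles [3] and minor models of a multiple edge [5].

**Immersion problems.** An *$H$-model* in $G$ maps the vertices of $H$ to distinct *branch vertices* of $G$, and the edges of $H$ to edge-disjoint paths joining the corresponding branch vertices. If one exists, $H$ is an *immersion* of $G$; otherwise $G$ is *$H$-free*. Let $\nu_H(G)$ be the largest number of edge-disjoint $H$-models. Let $\tau_H(G)$ be the smallest size of a *cover*, that is, an edge set meeting all $H$-models.

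Giannopoulou, Kwon, Raymond and Thilikos [9] bounded $\tau_H$ by a polynomial in $\nu_H$ when $H$ is connected, planar and subcubic. For general $H$ there is no bound, even in 3-edge-connected graphs. In 4-edge-connected graphs there is one, as shown by Kakimura and Kawarabayashi [11] for cliques and by Liu [12] for all $H$. These results leave open the growth of the best bounding function. As far as we know, no polynomial bound has been published even for $K_5$.

**Our results.** Write $\lambda_H(u,v)$ for the largest number of edge-disjoint $u$–$v$ paths in $H$. A connected graph $H$ is *centred* if it has a vertex $a$, its *centre*, with $\lambda_H(a,u)=\deg_H(u)$ for every $u\ne a$. Throughout, $H$ has at least one edge.

**Theorem 1 (4-edge-connected hosts).** *Let $H$ be a connected graph that is centred or has maximum degree at most four. There is a constant $c_H$ such that every 4-edge-connected graph $G$ satisfies*
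$$\tau_H(G)\le c_H\,\nu_H(G)\log(\nu_H(G)+1).$$

**Theorem 2 (Planar subcubic patterns).** *If $H$ is connected, planar and subcubic, then such a bound holds for all graphs $G$.*

Both bounds are optimal if $H$ has a cycle. Take the $n$-vertex Ramanujan graphs of [14] of a fixed large degree. They are connected and vertex-transitive, hence 4-edge-connected. Their girth is $\Omega(\log n)$, so $\nu_H=O(n/\log n)$. Simple graphs with no subdivision of $H$ have bounded average degree, so $\tau_H\ge n$ when the degree is large enough.

**Our techniques.** Giannopoulou, Pilipczuk, Raymond, Thilikos and Wrochna [10] proved that, for connected planar subcubic $H$, the immersion-minimal graphs with $\tau_H>k$ have $O(k)$ edges. They replace each large part with few boundary edges by an equivalent immersion of itself. They then account for high edge multiplicities by amortization. Such a reduction suits packing problems, because edge-disjoint models in an immersion of $G$ lift to $G$.

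Their proof needs $H$-free graphs to have bounded tree-cut width, which fails for $K_5$. We therefore apply the replacement to a certificate that $\tau_H$ is large, namely a set of terminals whose small subsets are expensive to cut off. This gives an immersion of size linear in the number of terminals. In it we repeatedly find subgraphs of logarithmic size that yield $H$-models. Highly connected vertices are handled by a separate charging argument.

Several other ideas are borrowed. Combining reductions with small models is the scheme of [2, 5]. Our kernel is an immersion counterpart of the contraction-based sparsifiers of [4]. Routing through clique minors of the line graph follows Marx and Wollan [16] and Liu [12], from whom we take the word "thorn". The expander argument adapts ideas of Shapira and Sudakov [21] and Montgomery [17].

**Application: cliques and typical patterns.**

**Proposition 3.** *Every simple graph of diameter at most two is centred. Hence Theorem 1 applies to cliques, complete multipartite graphs, wheels, and almost all simple graphs.*

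*Proof.* Every cut has a side $X$ in which each vertex has a neighbour across the cut, since otherwise two vertices are at distance at least three. The cut then has at least $\deg(x)$ edges for every $x\in X$. So any vertex of maximum degree is a centre. ∎

**Organization of the paper.** Section 2 lists the results we cite. Section 3 constructs the kernel, and Section 4 packs small subgraphs in it. Section 5 treats highly connected vertices. Section 6 proves Theorems 1 and 2, and Section 7 states what remains open.

## 2 Preliminaries

**Graphs and cuts.** Graphs may have parallel edges. Loops are discarded when they arise. Logarithms are binary, and $\|G\|=|E(G)|$. For $X\subseteq V(G)$, let $\delta_G(X)$ be the set of edges leaving $X$, and let $d_G(X)=|\delta_G(X)|$. We call $X$ *connected* if $G[X]$ is connected.

Two vertices are *$i$-linked* if $\lambda_G(u,v)\ge i$. This is an equivalence relation, whose classes are the *$i$-classes*. A Gomory–Hu tree is a weighted tree on $V(G)$ in which each edge defines a cut of size equal to its weight, and $\lambda_G(u,v)$ is the least weight on the $u$–$v$ path. Contracting its edges of weight at least $i$ gives an *$i$-tree*. Its nodes are the $i$-classes, and its edges define cuts of size less than $i$.

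**Fact A (Important cuts [15]).** *For vertices $s\neq t$ and an integer $r$, there are at most $4^r$ sets $X$ with $s\in X$, $t\notin X$ and $d(X)\le r$, such that every connected set with these three properties lies in one of them.*

**Fact B (Splitting off [13]).** *In a 4-edge-connected graph, a vertex of degree four can be replaced by two edges pairing up its four incident edges, so that the remaining vertices stay 4-linked.*

**Fact C (Reduction lemma [6]).** *In a graph with terminals, the element-connectivity of two terminals is the largest number of paths between them that share no edge and no non-terminal. For every edge between non-terminals, either its deletion or its contraction preserves all these numbers.*

**Walls and clique minors.** We use the standard notions of walls and tangles. The *diagonal vertices* of a wall, as defined in [7], lie on pairwise disjoint columns, and each column meets every row.

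**Fact D (Grid theorem for tangles [20]).** *For every $w$ there is $\omega\ge w$ with the following property. For each tangle of order $\omega$ there is a wall of height at least $w$ such that, for every separation $(A,B)$ of order less than $w$ in the tangle, some row lies in $B\setminus A$.*

**Fact E ([7, 1.5]).** *For every $g\ge2$ there is $b$ with the following property. If $b$ diagonal vertices of a wall in $G$ are pairwise 4-linked in $G$, then $G$ has a model of the $g\times g$ grid with all branch vertices among them.*

**Fact F ([18, Section 5]).** *Let a graph have a set $Z$ of $z$ vertices and a $K_{2z}$-minor. Suppose that no set of fewer than $z$ vertices separates $Z$ from a branch set that it avoids. Then the parts of any partition of $Z$ are contained in pairwise disjoint connected subgraphs.*

**Immersions.** An immersion is *rooted* if it maps each of some distinguished vertices to its counterpart.

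**Fact G ([19]; see [10, Section 7]).** *Graphs with a fixed number of labelled roots are well-quasi-ordered by rooted immersion.*

**Fact H ([22]; in this form, [10, Sections 2 and 3.1]).** *For every planar subcubic $W$ there is $w$ such that all $W$-free graphs have tree-cut width at most $w$. For a connected graph, this means that its vertices can be distributed into bags at the nodes of a tree so that:*

- *each tree edge defines a cut of size at most $w$;*
- *at each node, the size of the bag plus the number of incident tree edges with cuts of size at least three is at most $w$.*

**Fact I ([9, Section 4]).** *For fixed connected $H$, graphs of bounded tree-cut width satisfy $\tau_H=O(\nu_H)$.*

## 3 Protrusions and a linear kernel

**Definition 4.** Let $j\ge1$ and $c\ge2$. A *$(j,c)$-instance* is a graph $G$ with a nonempty set $T$ of *terminals* such that terminals have degree at most $j$, other vertices have degree at most five, and
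$$d_G(X)\ge j\,|X\cap T|\qquad\text{whenever } |X\cap T|\le c. \tag{1}$$

It follows that $|T|>c$, and that the terminals are pairwise nonadjacent and have degree exactly $j$. Put $\Delta=\max(j,5)$. The goal of this section is the following lemma.

**Lemma 5.** *Every $(j,c)$-instance $(G,T)$ has an immersion $G'$, rooted at $T$, such that $(G',T)$ is a $(j,c)$-instance with $O_{j,c}(|T|)$ vertices and edges. If $G$ is 4-edge-connected, then $G'$ can be chosen 4-edge-connected.*

Choose a rooted immersion with the fewest vertices plus edges that satisfies (1) and, if required, is 4-edge-connected. Rename it $G$. Immersions do not increase degrees, so $(G,T)$ is an instance. Call $X$ an *$r$-protrusion* if $d(X)+|X\cap T|\le r$.

### 3.1 Replacing protrusions

**Claim 6.** *Every $r$-protrusion has at most $g(r)$ vertices, where $g$ depends only on $j$.*

*Proof.* We follow [10, Section 7]. Form a rooted graph from $G[X]$ by keeping each edge of $\delta(X)$ with a private leaf as its outer end. The roots are these leaves and the terminals in $X$. The *signature* of a rooted graph records:

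- for each set $A$ of roots, the least boundary size of a vertex set whose set of roots is exactly $A$;
- whether every nonempty set without roots has at least four boundary edges.

There are finitely many signatures of graphs with at most $r$ roots and maximum degree at most $\Delta$. By Fact G, each has finitely many immersion-minimal graphs. Let $g(r)$ bound their numbers of vertices.

Suppose $|X|>g(r)$. Replace the rooted graph by a minimal rooted immersion of it with the same signature, and identify the leaves with the original outer ends. The result is a smaller immersion of $G$, rooted at $T$.

The minimum cut extending any bipartition of $(V(G)\setminus X)\cup T$ is unchanged, so (1) is preserved. A cut that does not split this set has a side inside the replacement that contains no root. So 4-edge-connectivity is preserved too. This contradicts minimality. ∎

### 3.2 Bounding the size

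*Proof of Lemma 5.* Put $r=(j+1)c+5$. Call a vertex *relevant* if it lies in a connected $r$-protrusion containing a terminal. All terminals are relevant. Add a sink joined to each terminal by one edge, and apply Fact A to each terminal and the sink. With Claim 6, this shows that at most $4^rg(r)|T|$ vertices are relevant.

If $v$ is irrelevant, then $G-v$ satisfies (1). Otherwise, by additivity over components, some connected set $X$ violates (1) in $G-v$. It contains a terminal and a neighbour of $v$. Then $X\cup\{v\}$ is a connected $r$-protrusion, a contradiction. So if 4-edge-connectivity is not required, minimality makes every vertex relevant, and we are done.

Assume now that it is required. The previous paragraph and minimality give two facts. First, every vertex of degree four is relevant, by Fact B. Second, every edge at an irrelevant vertex lies in a cut of size four, since otherwise we could delete it. The ends of such an edge lie in different 5-classes, so it belongs to one of the cuts of a fixed 5-tree. It suffices to show that this tree has $O(|T|)$ nodes.

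Let $X$ be a leaf class with no terminal. Any vertex of $X$ has four edge-disjoint paths to the outside, and they use all of $\delta(X)$. So identifying $X$ to one vertex gives a rooted immersion that satisfies our requirements. By minimality, $X$ is a single vertex of degree four. Thus every leaf contains a relevant vertex.

Mark the nodes that contain a relevant vertex or have degree at least three. There are $O(|T|)$ of them, and the unmarked nodes form $O(|T|)$ paths. The classes along such a path form an 8-protrusion, so the path has at most $g(8)$ nodes. ∎

## 4 Cores

Fix integers $z\ge j\geq 1$ and $p\ge2$, and put
$$\beta=\frac1{100j},\qquad K=(z/\beta)^2.$$

**Definition 7.** A *core* is a connected subgraph $U$ with a set $S\subseteq V(U)$ of at least $p$ terminals such that:

- the members of $S$ are pairwise $j$-linked in $U$;
- every cut of $U$ with fewer than $z$ edges has a side with at most $K$ members of $S$.

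A set $X$ with $d_U(X)<z$ and $|X\cap S|\le K$ is *light*. The core is *thorned* if $U$ has $3z$ edge-disjoint connected subgraphs, the *thorns*, such that each has an edge, any two share a vertex, and none lies within a light set.

The main result of this section is the following.

**Theorem 8.** *For all $j,z,p$ there are $c$ and $\alpha>0$ such that every $(j,c)$-instance $(G,T)$ has at least $\alpha|T|/\log|T|$ edge-disjoint cores. If $j\ge4$ and $G$ is 4-edge-connected, they can be chosen thorned.*

### 4.1 Routing in a core

We first show what thorns are for.

**Lemma 9.** *Let $h\ge2$, $z=jh$ and $p>3hz4^zK$. Every thorned core $(U,S)$ of an instance has a set $S'\subseteq S$ of size $h$ with the following property. For any disjoint pairs of edges incident with $S'$, there are edge-disjoint paths in $U-S'$ joining the outer ends of the paired edges.*

*Proof.* A set with $d_U(X)<z$ that is disjoint from a thorn is light, because its complement is not. Conversely, a light set is disjoint from some thorn, because fewer than $z$ thorns meet its boundary.

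For $v\in S$, apply Fact A once for each thorn avoiding $v$, with that thorn contracted to a sink. The connected light sets containing $v$ are thus covered by $3z4^z$ light sets. Together these contain at most $3z4^zK$ members of $S$. We can therefore choose $S'$ greedily so that no connected light set contains two of its members.

Split each member of $S'$ into $j$ leaves, and let $Z$ be the set of the $z$ leaf edges. At least $2z$ thorns avoid $S'$. Their edge sets form a $K_{2z}$-minor in the line graph of the split graph.

Suppose a set $Y$ of fewer than $z$ edges avoids one of these thorns and separates it from $Z$ in the line graph. Let $X\subseteq V(U)$ consist of $S'$ and all vertices reachable from the new leaves without using $Y$. Then $\delta_U(X)\subseteq Y$ and $X$ avoids the thorn, so $X$ is light. The members of $S'$ therefore lie in different components of $U[X]$. Each of these components misses some member of $S$, so it has at least $j$ boundary edges. Hence $|Y|\ge jh=z$, a contradiction.

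Now apply Fact F to the partition of $Z$ into the given pairs and singletons. ∎

### 4.2 Cores survive edge deletions

For $0<\gamma\le1$, call a graph with terminals *$\gamma$-cohesive* if every cut with at least $s$ terminals on each side has at least $\gamma\sqrt s$ edges, for all $s$.

**Lemma 10.** *Repeatedly deleting a cut of a component that violates $\gamma$-cohesion removes at most $4\gamma|T|$ edges in total. This remains true if other edges are deleted between the steps.*

*Proof.* If the side with fewer terminals has $s$ of them, charge $\gamma/\sqrt s$ to each. For a fixed terminal, $s$ at least halves between consecutive charges. It pays at most $\gamma/(1-2^{-1/2})<4\gamma$. ∎

**Lemma 11.** *Let $(G,T)$ be a $(j,c)$-instance with $c\ge(j/\gamma)^2$, and let all components of $G-F$ be $\gamma$-cohesive. One can declare at most $2|F|$ terminals* lost *so that, in each component, the other terminals are pairwise $j$-linked.*

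*Proof.* In a $j$-tree of a component, direct each edge away from a side with at most $(j/\gamma)^2$ terminals. Choose a node with no outgoing edge, and declare the terminals of the component outside it lost.

Let $X$ be the vertex set of a branch at this node. Suppose it contains $t\ge1$ terminals and $b$ ends of edges of $F$. Then $t\le c$, so (1) gives $jt\le j-1+b$, whence $t\le b$. Sum over all branches of all components. ∎

**Lemma 12.** *Let $c$ be large in terms of $j,z,p$. If $(G,T)$ is a $(j,c)$-instance and $F_0$ is a set of at most $\beta|T|$ edges, then $G-F_0$ contains a core. If $j\ge4$ and $G$ is 4-edge-connected, it contains a thorned core.*

*Proof.* Put $k=|T|$. By Lemma 10, extend $F_0$ to a set $F_1$ of at most $5\beta k$ edges such that the components of $G-F_1$ are $\beta$-cohesive. Apply Lemma 11. We delete further edges in three steps.

1. Delete the at most $10j\beta k$ edges at lost terminals.
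2. This step is used only in the thorned case. In each component $P$ of $G-F_1$, choose a 4-class $C_P$ containing all its terminals that are not lost, and delete $\delta_P(C_P)$. Each branch at $C_P$ in a 4-tree of $P$ has at most three boundary edges in $P$. It contains an end of an edge of $F_1$, since $G$ is 4-edge-connected. So this step deletes at most $30\beta k$ edges.
3. Make all components $\beta$-cohesive again, deleting at most $4\beta k$ edges.

Including $F_1$, we have deleted at most $(39+10j)\beta k<k/2$ edges. By (1), the resulting components with at most $c$ terminals contain fewer than $k$ terminals in total. So some component $Q$ has a terminal set $S$ with $|S|>c$.

Let $P$ be the component of $G-F_1$ containing $Q$. No member of $S$ is lost, so they are pairwise $j$-linked in $P$. Every cut of $P$ restricts to a cut of the $\beta$-cohesive graph $Q$. Hence $(P,S)$ is a core.

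It remains to find thorns. In this case $V(Q)\subseteq C_P$. Choose $w\geq z$ so that walls of height $w$ have enough diagonal vertices for Fact E with $g=3z$. Take $\omega$ from Fact D, and put $s_0=(\Delta\omega/\beta)^2+\omega$.

For a separation $(A,B)$ of $Q$ of order less than $\omega$, we have $d_Q(A\setminus B)<\Delta\omega$. By cohesion, one side has at most $s_0$ members of $S$. If $c>3s_0+K$, the separations with $|A\cap S|\le s_0$ form a tangle. Take the wall in $Q$ given by Fact D. By Fact E, $P$ has a model of the $3z\times3z$ grid whose branch vertices are diagonal vertices. Let the $i$-th thorn be the image of the $i$-th row and the $i$-th column of the grid.

Let $X$ be light in $(P,S)$. Let $A$ consist of $X\cap V(Q)$ and its neighbours in $Q$, and let $B=V(Q)\setminus X$. This separation has order less than $z$ and $|B\cap S|>s_0$, so it is in the tangle. Thus a row of the wall avoids $X$, and each column meeting $X$ uses an edge of $\delta_P(X)$. So $X$ contains fewer than $z$ diagonal vertices, whereas each thorn contains at least $3z$. ∎

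### 4.3 Small cores in expanders

A graph is a *$(\mu,L)$-expander* if $d(X)\ge\mu|X|$ whenever $|X|\le L$. With maximum degree at most $\Delta$, adding all neighbours to such a set enlarges it by a factor of at least $1+\mu/\Delta$. We need a standard pruning lemma and a lemma on short paths.

**Lemma 13.** *Let $P$ be a $(\mu,L)$-expander of maximum degree at most $\Delta$, and let $W_0\subseteq V(P)$ satisfy $|W_0|\le\mu L/(4\Delta)$. There is $W\supseteq W_0$ with $|W|\le(1+2\Delta/\mu)|W_0|$ such that $P-W$ is a $(\mu/2,L/2)$-expander.*

*Proof.* Take a largest $X\subseteq V(P)\setminus W_0$ with $|X|\le L$ and $d_{P-W_0}(X)\le\mu|X|/2$. Expansion gives $|X|\le2\Delta|W_0|/\mu\le L/2$. Put $W=W_0\cup X$. A set violating the conclusion could be added to $X$. ∎

**Lemma 14.** *Let $P$ be a $(\mu,L)$-expander with at most $N$ vertices and maximum degree at most $\Delta$, where $\mu\le1$. Suppose every set of at most $L$ vertices containing $v$ has at least $j$ boundary edges. If $v\in W$ and $|W|\le L$, then there are $j$ edge-disjoint paths from $v$ to $V(P)\setminus W$ of total length $O_j(\mu^{-1}\log N)$.*

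*Proof.* Give the edges unit capacity, and consider an integral flow of value $i<j$ from $v$ to $V(P)\setminus W$. Let $v\in X\subseteq W$. The net flow out of $X$ is $i$, so at most $(d(X)+i)/2$ boundary edges carry flow outwards. As $d(X)\ge j$, the number of boundary edges usable outwards in the residual graph is at least
$$\frac{d(X)-i}2\ge\frac{d(X)}{2j}\ge\frac{\mu|X|}{2j}.$$
Residual balls around $v$ therefore grow by a factor of at least $1+\mu/(2j\Delta)$ until they leave $W$. This gives an augmenting path of length $O(\mu^{-1}\log N)$. Augment $j$ times and decompose the flow into paths. ∎

Put $\eta=1/(30j^2)$.

**Lemma 15.** *For every $\varepsilon>0$ there is $N_0$ with the following property. Let $P$ have $N\ge N_0$ vertices and maximum degree at most $\Delta$. Suppose $P$ is a $(\mu,N^{1-\eta})$-expander with $\varepsilon/\log N\le\mu\le1$, and has a set $T_0$ of at least $N^{2/3}$ pairwise $j$-linked terminals. Then $P$ contains a thorned core with $O(\mu^{-1}\log N)$ edges.*

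*Proof.* Put
$$R=\mu^{-1}\log N,\quad L=N^{1-\eta},\quad M=\lceil N^{(j^2+1)\eta}\rceil,\quad q=\lceil N^{(2j^2+6)\eta}\rceil.$$
Then $R=O(\log^2N)$ and $Mq=O(N^{1/3})$. All estimates below are for large $N$.

*Bodies.* We construct, one at a time, $M$ vertex-disjoint connected subgraphs called bodies. Each has $O(q)$ vertices. Apply Lemma 13 to the vertices of the earlier bodies. We obtain a set $W$ containing them, with $|W|\le\sqrt N$, such that $P'=P-W$ is a $(\mu/2,L/2)$-expander.

Suppose $v\in T_0\setminus W$ lies in a set $X\subseteq V(P')$ with $|X|\le L/2$ and $d_{P'}(X)<j$. We may take $X$ connected, and expansion gives $|X|<x:=2j/\mu$. So $X$ misses a member of $T_0$, and $d_P(X)\ge j$. Hence $X$ contains a neighbour of $W$.

A given vertex lies in at most $(\Delta x+1)^j$ such sets. Indeed, a search of $X$ from that vertex examines at most $\Delta x$ edges, and the positions of the boundary edges in this search determine $X$. Thus only $\sqrt N(\log N)^{O(1)}$ members of $T_0$ lie in $W$ or in such a set. Choose any other member $v$. It satisfies the hypothesis of Lemma 14 in $P'$.

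We perform $j$ rounds. In round $r$, apply Lemma 13 in $P'$ to $v$ and the anchors of earlier rounds, obtaining $W_r$ with $|W_r|\le\sqrt N$. Lemma 14 gives $j$ edge-disjoint *legs* of length $O(R)$ from $v$ to $V(P')\setminus W_r$. From the end of each leg, grow a breadth-first tree with $q$ vertices in the expander $P'-W_r$. This tree, an *anchor*, has depth $O(R)$. Anchors of different rounds are disjoint, although anchors of one round may overlap.

The body $B_v$ is the union of these legs and anchors. All its vertices are at distance $O(R)$ from $v$ in $B_v$. List its anchors as $A_{v,1},\dots,A_{v,j^2}$.

*Connectors.* Let $\rho=O(R)$ be an integer with $(1+\mu/(2\Delta))^\rho>N$. For chosen terminals $u\ne v$, call $(u,v,i)$ *bad* if deleting some set of at most $N^{3\eta}$ edges of $P$ makes the distance between $A_{u,i}$ and $A_{v,i}$ exceed $2\rho$. Choose one such set for every bad triple, and let $Y$ be their union. Then
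$$|Y|\le j^2M^2N^{3\eta}\le\mu q/2.$$
So in $P-Y$, every set with $q\le|X|\le L$ has at least $\mu|X|/2$ boundary edges. Consequently, the ball of radius $\rho$ around any anchor in $P-Y$ has more than $L$ vertices.

For each chosen terminal, the product of its $j^2$ balls covers at least a fraction $N^{-j^2\eta}$ of $V(P)^{j^2}$. Some tuple therefore lies in the products of $s=\lceil N^\eta\rceil$ terminals. No two of these form a bad triple. Since $2\rho j^2s^2\le N^{3\eta}$, we can greedily choose pairwise edge-disjoint *connectors*: for each pair $u,v$ of them and each $i$, a path of length at most $2\rho$ from $A_{u,i}$ to $A_{v,i}$.

Choose a uniformly random subset $S$ of these terminals, of size $\max(p,K+3z+1)$. Each connector meets $O(R)$ bodies. So the expected number of distinct $u,v,w\in S$ for which a $u$–$v$ connector meets $B_w$ is $O(s^2R/s^3)<1$. Fix $S$ with no such triple, and keep only its connectors.

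*The core.* For each pair $u,v\in S$, choose a subpath $C_{uv}$ of one of their connectors that joins $B_u$ to $B_v$ and has no internal vertex in either. Let $U_v\subseteq B_v$ consist of:

- all legs of $v$;
- for each connector ending in an anchor of $v$, the path in that anchor from this end to the root;
- shortest paths in $B_v$ from $v$ to the ends of the paths $C_{uv}$.

Let $U$ be the union of the graphs $U_v$ and the connectors. It is connected and has $O(R)$ edges.

Given fewer than $z$ edges, call $v\in S$ *intact* if they avoid $U_v$ and all connectors of $v$. Each edge affects at most three terminals, so fewer than $3z\le K$ terminals are not intact. The intact terminals remain in one component when the edges are deleted. This proves the cut condition of Definition 7.

Now delete fewer than $j$ edges, and let $w$ be intact. Any $u\in S\setminus\{w\}$ has a round whose anchors lose no edge, and some leg of that round survives. Through this leg, its anchor and the corresponding connector, $u$ reaches $U_w$. So the members of $S$ are pairwise $j$-linked in $U$.

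Finally, order $S$, and let the thorn of $v$ be $U_v\cup\bigcup_{u>v}C_{uv}$. These graphs are connected, edge-disjoint and pairwise intersecting. Let $X$ be light. More than $K$ terminals are intact with respect to $\delta_U(X)$, so they lie outside $X$, and so do their thorns. Every thorn meets these, so none lies within $X$. ∎

### 4.4 Packing cores

*Proof of Theorem 8.* Put $k=|T|$ and $\gamma=\beta/(19j)$. Choose $c\ge(j/\gamma)^2$ large enough for Lemma 12.

Cores lift along immersions rooted at $T$. Indeed, replace each edge by its path. A cut of the lifted graph restricts to a cut of the core with no more edges, so all conditions of Definition 7 persist. By Lemma 5, we may assume that $G$ has $n\le Ck$ vertices, for a constant $C\ge1$. It suffices to show that whenever $|F_0|\le\gamma k$, the graph $G-F_0$ has a core of the required kind with $O(\log n)$ edges. We can then remove cores greedily.

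Put $\varepsilon=\gamma\eta/(2C)$ and
$$\mu(N)=\varepsilon\max\left(\frac1{\log N},\frac{\log N}{\log n}\right)\qquad(2\le N\le n).$$
Starting from $G-F_0$, apply the following rules to components while possible.

1. Delete a cut violating $\gamma$-cohesion.
2. In a component with $N\ge2$ vertices, delete the boundary of a set $X$ with $|X|\le N^{1-\eta}$ and $d(X)<\mu(N)|X|$.

Rule 1 deletes at most $4\gamma k$ edges. For Rule 2, charge $\mu(N)$ to each vertex of $X$. Between consecutive charges to a vertex, $\log N$ is multiplied by at most $1-\eta$. Summing two geometric series, each vertex pays at most $2\varepsilon/\eta$. So Rule 2 deletes at most $\gamma k$ edges. The set $F$ of all deleted edges, including $F_0$, has size at most $6\gamma k$. Lemma 11 declares at most $12\gamma k$ terminals lost.

Take $N_0\ge(C/\gamma)^3$ as in Lemma 15. Suppose a component with $N\ge N_0$ vertices has at least $N^{2/3}$ terminals that are not lost. Then Lemma 15 gives a thorned core with $O(\log N/\mu(N))=O(\log n)$ edges.

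Otherwise, the components with at least $N_0$ vertices contain at most $12\gamma k+nN_0^{-1/3}\le13\gamma k$ terminals. Delete all edges at these terminals. At most $(6+13j)\gamma k\le\beta k$ edges are now missing, so Lemma 12 gives a core of the required kind. It lies in a component with fewer than $N_0$ vertices, so it has $O(1)$ edges. ∎

## 5 Highly connected vertices

From now on $H$ is connected with $h\ge2$ vertices. We write $\nu$ and $\tau$ for $\nu_H$ and $\tau_H$, and implicit constants depend only on $H$. We use several times that $\nu=\Omega(x/\log x)$ implies $x=O(\nu\log(\nu+1))$.

### 5.1 Large classes

**Lemma 16.** *Let $\theta\ge16h^3\|H\|$. Every graph $G$ has a set $Z$ of $O(\nu(G)\log(\nu(G)+1))$ edges such that no $h$ vertices are pairwise $\theta$-linked in $G-Z$.*

*Proof.* Let $T$ be the union of the $\theta$-classes of size at least $h$. We may assume $n=|T|>0$. For $v\in T$, let $\rho(v)\ge\theta$ be the largest $i$ such that the $i$-class of $v$ has at least $h$ vertices. Put $\sigma=\sum_{v\in T}\rho(v)$.

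*The cover.* Root a Gomory–Hu tree. For each tree edge of weight $i\ge\theta$ whose ends lie in an $i$-class of size at least $h$, put its cut into $Z$. Charging it to its lower end gives $|Z|\le\sigma$. Given $h$ pairwise $\theta$-linked vertices of $G$, take a lightest edge of the minimal subtree containing them. Its cut lies in $Z$ and separates two of them. So it remains to bound $\sigma$.

*Connected subgraphs.* Let $q$ be the largest number of edge-disjoint connected subgraphs that each contain at least $h$ vertices of $T$. We claim that $\sigma\le4h^3q$.

Add $T$ to the line graph of $G$ as a set of terminals, joining each terminal to its incident edges. Element-connectivity in this graph equals $\lambda_G$. Apply Fact C until no two non-terminals are adjacent. The non-terminals now represent edge-disjoint connected subgraphs of $G$. Regard the neighbourhood of each as a hyperedge on $T$; it is contained in the corresponding subgraph. Any bipartition of $T$ separating $u$ from $v$ is crossed by at least $\lambda_G(u,v)$ hyperedges.

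A tree with $s\ge h$ terminals contains at least $s/(3h)$ edge-disjoint subtrees with at least $h$ terminals each. To see this, work upwards from the leaves and repeatedly split off a subtree with between $h$ and $2h$ unassigned terminals. So the hyperedges of size at least $h$ have total size at most $3hq$. Remove them.

While the remaining hypergraph has a component with at least $h$ terminals, remove a connected family of at most $h$ hyperedges covering at least $h$ terminals. This happens at most $q$ times and removes total size at most $h^2q$.

Every final component $A$ has fewer than $h$ terminals. For $v\in A$, the $\rho(v)$-class of $v$ has a terminal outside $A$. So at least $\rho(v)$ removed hyperedges meet $A$. Summing gives $\sigma\le h(3h+h^2)q\le4h^3q$, as claimed. Since $\sigma\ge\theta n$, we also get $q\ge4\|H\|n$.

*Models.* Take any family of more than $2\|H\|n$ of these $q$ subgraphs. We build $\|H\|$ auxiliary graphs on $T$, one after another, by the greedy spanner rule [1]. If an unused subgraph contains two terminals at distance more than $2\log n+1$ in the current auxiliary graph, use that subgraph to add an edge between them.

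Each auxiliary graph has girth more than $2\log n+2$, and hence fewer than $2n$ edges. So some subgraph stays unused. Any $h$ of its terminals are pairwise within distance $2\log n+1$ in every auxiliary graph. Take them as branch vertices, and route the $i$-th edge of $H$ in the $i$-th auxiliary graph. This gives a model in the union of $O(\log n)$ of the subgraphs.

Discard those $O(\log n)$ subgraphs and repeat. We obtain $\nu(G)=\Omega(q/\log q)$, which bounds $q$ and $\sigma$ as required. ∎

### 5.2 Models with a prescribed centre

An *$e$-spider* towards a vertex $v$ consists of $e$ edge-disjoint paths to $v$ from another vertex, its *head*. Marx and Wollan [16] proved a packing and covering theorem for spiders. We need it with a linear bound.

**Lemma 17.** *If a graph has at most $t$ edge-disjoint $e$-spiders towards $v$, then at most $e\cdot e!\cdot t$ edges meet all of them.*

*Proof.* Let $m$ be the size of a minimum cut between $v$ and the set of all possible heads. This cut meets every spider. Attach $m$ new *sources* to each possible head, each by $e$ parallel edges. A maximum family of edge-disjoint paths from the sources to $v$ has size $m$. Choose one that maximizes $\sum_x b(x)^2$, where $b(x)\le e$ counts the paths starting at $x$.

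Consider the residual digraph of this flow, and a source $x$ with $0<b(x)<e$. It cannot reach $v$. If it reaches another source $y$ with $b(y)>0$, then one unit of supply can be moved from $y$ to $x$. Our choice therefore forces $b(y)>b(x)$.

Let $C_x$ be the strong component of $x$. It has at least $e$ boundary edges, since it separates $x$ from $v$. All of them carry flow, because an unused edge is residual in both directions. The reverse of each of our paths is residual, so no path leaves $C_x$ and returns. The paths from $x$ thus use only $b(x)<e$ boundary edges. So a path from another source $y$ meets $C_x$. Then $x$ reaches $y$, and $b(y)>b(x)$. Assign this path to $x$.

Two sources with the same value of $b$ receive different paths, since otherwise one would reach the other. Let $m_i$ count the paths whose source has $b\ge i$. For $1\le i<e$, at most $m_{i+1}$ sources have $b=i$, so $m_i\le(i+1)m_{i+1}$. Hence $m=m_1\le e!\,m_e\le e!\,et$. ∎

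**Lemma 18.** *Let $H$ have centre $a$. For every graph $G$ and vertex $v$, some $O(\nu(G)+1)$ edges meet all models that map $a$ to $v$.*

*Proof.* Put $k=\nu(G)+1$ and $m=2\|H\|k$. Let $A$ be the $m$-class of $v$.

Consider any $k$ injections $V(H)\to V(G)$ that map $a$ to $v$. For $x\ne v$, let $b(x)$ be the sum of the degrees of its preimages. The total of $b$ is at most $m$. We claim that
$$d(Y)<b(Y)\quad\text{for some $Y$ disjoint from $A$}. \tag{2}$$
Otherwise $d(Y)\ge b(Y)$ for all $Y\not\ni v$, since those meeting $A$ have $d(Y)\ge m$. Menger's theorem then gives edge-disjoint paths to $v$, with $b(x)$ of them starting at each $x$. Joining them at $v$ gives $k$ edge-disjoint models, a contradiction.

In particular, $s=|A|<h$. List $V(H)$ as $a=u_1,u_2,\dots,u_h$ by nonincreasing degree, and put $e=\deg(u_{s+1})$. Identify $A$ to one vertex. A model with $a\mapsto v$ maps one of $u_2,\dots,u_{s+1}$ outside $A$. As $H$ is centred, the model contains an $e$-spider towards $A$.

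A vertex outside $A$ is separated from each member of $A$ by fewer than $m$ edges. So it is the head of fewer than $hm$ edge-disjoint spiders. From $h^2m+hk$ edge-disjoint spiders we could therefore form $k$ disjoint groups, each with $h$ distinct heads. For each group, map $u_1,\dots,u_s$ onto $A$ with $a\mapsto v$, and map the other vertices to its heads. These injections contradict (2). Lemma 17 now gives the result. ∎

## 6 Packing and covering

We prove both main theorems through the following statement.

**Theorem 19.** *We have $\tau(G)=O(\nu(G)\log(\nu(G)+1))$ in each of these cases:*

- *(a) $G$ is 4-edge-connected and $H$ has maximum degree at most $D=4$;*
- *(b) $G$ is 4-edge-connected and $H$ is centred with maximum degree $D\ge5$;*
- *(c) $G$ is arbitrary, $H$ is 3-edge-connected, cubic and planar, and $D=3$.*

*Proof.* Write $\nu=\nu(G)$, and assume $\nu\ge1$. Note that $H$ is centred in case (c).

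For each $j\le D$, choose $z$ and $p$ as follows. In cases (a) and (b), take the values from Lemma 9. In case (c), take $w\ge2$ from Fact H for $H$, and put $z=w+1$ and $p=wK+1$. Let $c$ be large enough for Theorem 8 for all these choices. Fix $\theta>\max(Dc,16h^3\|H\|)$.

**Cells.** Delete the set given by Lemma 16. While some component has a cut of size less than $\theta$ with a model inside each side, delete that cut. Each step increases the number of components containing a model, so there are at most $\nu$ steps. Then delete a minimum cover from every component with $\tau<2\theta$. The set $Z$ of all deleted edges has size $O(\nu\log(\nu+1))$.

The components of $G-Z$ that contain a model are the *cells*. They satisfy $\sum_P\nu(P)\le\nu$, so there are at most $\nu$ of them.

In a cell $P$, call $X$ *small* if $d_P(X)<\theta$ and $P[X]$ is $H$-free. We use the following properties.

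- Each cut of size less than $\theta$ has exactly one small side. If both sides were small, the cut would be a cover.
- A subset of a small set is small if its boundary has size less than $\theta$.
- The same holds for a union of two small sets. Otherwise its complement is small, and the two boundaries form a cover of size less than $2\theta$.
- A nonempty small set has nonempty boundary.

Call a vertex *heavy* if it lies in no small set. The heavy vertices of a cell are pairwise $\theta$-linked, so there are fewer than $h$ of them.

In case (a), let every non-heavy branch vertex *represent* its model. Every model then has a representative. In cases (b) and (c), a model is represented by the image of the centre, provided that this image is not heavy. By Lemma 18, some $O(\nu(P))$ edges meet all models in $P$ without a representative.

Let $S_P$ be a maximal set of representatives in $P$, no two of which lie in a common connected small set. Then every small set contains fewer than $\theta$ members of $S_P$, since each of its components contains at most one and has a boundary edge.

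**Claim 20.** $\tau(P)=O(\nu(P)+|S_P|)$.

*Proof.* Let $F$ be a minimum cover of $P$. If $X$ is small, replacing the edges of $F$ incident with $X$ by $\delta_P(X)$ gives a cover. So fewer than $\theta$ edges of $F$ are incident with $X$.

Add a sink, and for each edge of $F$ join both its ends to the sink. Small sets now have fewer than $3\theta$ boundary edges. Apply Fact A with $r=3\theta$ to each $v\in S_P$ and the sink. For each resulting set $X$, select $\delta_P(X)$ and the edges of $F$ incident with $X$. At most $3\theta4^{3\theta}|S_P|$ edges are selected.

By the maximality of $S_P$, every representative lies in one of these sets $X$. Its model is connected, so it either uses $\delta_P(X)$, or lies within $X$ and uses an edge of $F$ there. ∎

As $\tau(G)\le|Z|+\sum_P\tau(P)$, it remains to bound $\sum_P|S_P|$.

**Terminals.** For $v\in S_P$, put
$$j(v)=\min\bigl(D,\ \min\{d_P(X):X\text{ small},\ v\in X\}\bigr).$$
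If $j(v)<D$, choose a connected small set $X_v\ni v$ with $d_P(X_v)=j(v)$. These sets are pairwise disjoint and nonadjacent in $P$. Otherwise the union of two of them would be a connected small set with two members of $S_P$. By Menger's theorem, $P[X_v]$ has edge-disjoint *access paths* from $v$, one to each edge of $\delta_P(X_v)$.

Discard those $v$ with $j(v)<D$ for which $X_v$ is incident with $Z$. There are at most $2|Z|$ of them. For the other $v$ with $j(v)<D$, we have $d_G(X_v)=j(v)$. In cases (a) and (b), all remaining values $j(v)$ are therefore at least four.

Keep only the vertices with a most frequent remaining value $j$. Then discard those in cells that retain fewer than $2c+\theta$ of them. The surviving set $T$ satisfies
$$\sum_P|S_P|\le2|Z|+D\bigl(|T|+(2c+\theta)\nu\bigr). \tag{3}$$
We may assume $T\ne\emptyset$.

Form $G^*$ from $G$, with $Z$ restored, by creating a terminal $v^*$ for each $v\in T$. If $j=D$, add a new vertex $v^*$ joined to $v$ by $D$ parallel edges. If $j<D$, contract $X_v$ to $v^*$. All terminals have degree $j$. In cases (a) and (b), $G^*$ is 4-edge-connected.

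**Claim 21.** *$G^*$ satisfies (1).*

*Proof.* The cells are disjoint, so it suffices to check (1) in the image $P^*$ of each cell. Suppose $X$ violates it there. By passing to a component, assume that $X$ is connected. It has $t$ terminals, where $1\le t\le c$, and $d_{P^*}(X)<jt<\theta$.

Obtain $X'\subseteq V(P)$ by undoing the contractions or removing the added vertices. Then $X'$ is connected and $d_P(X')\le d_{P^*}(X)$. Since $X$ is not a single terminal, $X'$ contains $v$ whenever $X$ contains $v^*$. Any other member of $T$ in $X'$ contributes $D$ edges to $\delta_{P^*}(X)$. Hence $|X'\cap T|<2c$.

The complement of $X'$ in $P$ thus contains more than $\theta$ members of $S_P$, and is not small. So $X'$ is small. Being connected, it contains only one member $v$ of $S_P$. Then $t=1$ and $d_P(X')\ge j(v)=j$, a contradiction. ∎

Replace each non-terminal of degree $\ell\ge6$ by an $\ell\times\ell$ toroidal grid, attaching its edges to distinct diagonal vertices. Any two disjoint sets of $i$ diagonal vertices are joined by $i$ edge-disjoint paths, each using one row and one column. So in any cut, a whole torus can be moved to one side without enlarging the cut. This preserves (1). Each torus is 4-edge-connected, so 4-edge-connectivity is also preserved.

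We now have a $(j,c)$-instance. Theorem 8 gives $\Omega(|T|/\log|T|)$ edge-disjoint cores, thorned in cases (a) and (b).

**From cores to models.** Map the cores into $G$ as follows. Contract the tori. If $j=D$, identify each $v^*$ with $v$. If $j<D$, prolong each edge at $v^*$ by its access path. Edge-disjoint subgraphs have edge-disjoint images, and distinct terminals have distinct images. Let $(U,S)$ be one of the cores.

*Case (a) or (b), with $j=D$.* Take $S'$ from Lemma 9. Assign the vertices of $H$ to $S'$, and pair edges at $S'$ according to the edges of $H$. The resulting paths give a model in the image of $U$.

*Case (b), with $j<D$.* Take $S'$ from Lemma 9, a terminal $v^*\in S'$, and a model represented by $v$. If this model maps a vertex $u$ of $H$ outside $X_v$, then $\deg_H(u)=\lambda_H(a,u)\le j$. Assign to each such $u$ its own terminal of $S'\setminus\{v^*\}$, and to the edges at $u$ distinct edges at that terminal.

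Consider the maximal subpaths outside $X_v$ of the paths of the model. Each end of such a subpath either continues along an edge of $\delta(X_v)$ or is the end of the whole path. So these subpaths determine disjoint pairs of edges at $S'$. Keep the part of the model inside $X_v$, and replace the outside part by the images of the paired edges and of the paths from Lemma 9. We obtain edge-disjoint walks between distinct branch vertices, and shorten them to paths.

The new model lies in the image of $U$ together with $G[X_v]$. No other core uses $G[X_v]$, because $U$ contains all edges at $v^*$.

*Case (c), with $j<3$.* Take $v^*\in S$ and a model represented by $v$. Since $H$ is 3-edge-connected, all branch vertices lie in $X_v$. Since $X_v$ is small, the model leaves it. So $j=2$, and exactly one path of the model leaves $X_v$ and returns. The terminal $v^*$ is 2-linked to another terminal in $U$, so it lies on a cycle of $U$. Replace the excursion by the image of this cycle. As before, no other core uses $G[X_v]$.

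*Case (c), with $j=3$.* Every cut of the image of $U$ comes from a cut of $U$ of the same size. So the image satisfies both conditions of Definition 7. Suppose it is $H$-free, and take the tree from Fact H. Direct each tree edge away from a side with at most $K$ members of $S$, and choose a node with no outgoing edge. Each branch at this node contains at most $K$ members of $S$. It contains none if its cut has size at most two, since the members of $S$ are 3-linked. Thus $|S|\le wK<p$, a contradiction.

In every case the cores give edge-disjoint models, so $\nu=\Omega(|T|/\log|T|)$. Hence $|T|=O(\nu\log(\nu+1))$. Together with (3) and Claim 20, this completes the proof. ∎

Cases (a) and (b) give Theorem 1.

*Proof of Theorem 2.* Every planar subcubic graph is an immersion of a large wall. So $H$ is an immersion of some 3-edge-connected cubic planar graph $W$, and $\nu_W(G)\le\nu_H(G)$. By case (c), deleting $O(\nu_H(G)\log(\nu_H(G)+1))$ edges makes $G$ $W$-free. The remaining graph has bounded tree-cut width by Fact H. By Fact I, a further $O(\nu_H(G))$ edges meet all its $H$-models. ∎

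## 7 Conclusions

The optimal bounding function has order $k\log k$ for $K_t$-immersions in 4-edge-connected graphs, for every $t\ge3$. The same holds in arbitrary graphs for every connected planar subcubic pattern with a cycle.

Theorem 1 covers almost all simple patterns, but it does not cover every pattern in Liu's theorem. Our proof needs terminals of only one kind to assemble a model. A general pattern can require several incomparable kinds, and the kernel of Section 3 does not preserve large flows between them. Whether $O(k\log k)$ holds for every $H$ remains open. Our constants also depend on Fact G, so the proof gives no explicit value for $c_H$.
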